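# The eclectic flavor symmetry of Narain orbifolds in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the eclectic flavor group of each twisted multiplet, up to overall phases, for every Narain orbifold of prime order with a modulus in the twisted directions. The orbifold may have any dimension, be asymmetric and carry Wilson lines. The result extends to a class of twists of composite order. The group is always as large as the vertex operator relations allow: it is a Clifford group. We also decide when the modular group acts on a multiplet separately from the traditional flavor group. It does so for $\mathbb T^2/\mathbb Z_2$, but not for $\mathbb T^4/\mathbb Z_2$, and not for $\mathbb T^2/\mathbb Z_2$ with one continuous Wilson line. As a further consequence, $\Omega(1)$ is universal for twisted triplets of chiral $\mathbb Z_3$ orbifolds. Finally, we find the largest unified flavor group of $\mathbb T^d/\mathbb Z_2$ for every $d\le 6$.

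## 1 Introduction

This paper concerns the eclectic flavor group of string orbifolds, which traditional and modular flavor transformations generate together on twisted matter [1,2]. For $\mathbb T^2/\mathbb Z_2$, Baur, Kade, Nilles, Ramos-Sánchez and Vaudrevange [3] found an eclectic group of order 2304 without $\mathcal{CP}$, a finite modular group of order 144, and unified flavor groups with up to 1152 elements. Automorphy factors were added in ref. [4], and all $\mathbb T^2/\mathbb Z_K$ were treated in ref. [5].

Less is known in higher dimensions. The traditional group of $\mathbb T^d/\mathbb Z_2$ is extraspecial (see e.g. ref. [6]), the modular groups of several six-dimensional orbifolds have been found [7], and individual dualities have been represented on twist fields [8]. The closest work is that of Liu, Nilles, Ramos-Sánchez and Ruiz-Luna [9]. They formulate the problem for Narain orbifolds in terms of the centralizer of the twist and solve it for some $\mathbb Z_3$ models. Two very different models give the same group $\Omega(1)\cong\Delta(27)\rtimes T'$, and they ask whether this is a general feature of three twisted families.

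Here we determine the group for a whole class of orbifolds at once. Section 2 recalls the traditional flavor symmetry. In section 3 we show that one modulus suffices to make the eclectic group maximal, and we answer the question of ref. [9]. Section 4 classifies the cases in which the modular group acts by itself on a twisted multiplet. In particular, the finite Siegel modular group $S_6$, expected in ref. [10] for $\mathbb T^2/\mathbb Z_2$ with a Wilson line, does not act on a twisted quartet. Section 5 extends the maximum 1152 of ref. [3] to all $d\le6$, and section 6 concludes. Two appendices contain the longer proofs.

## 2 Flavor from translations of the Narain lattice

Let $\Lambda$ be an even self-dual Narain lattice with scalar product $(\lambda,\mu)=\lambda_L\cdot\mu_L-\lambda_R\cdot\mu_R$, and let $\Theta$ be a twist of order $K\geq2$. The twist may be asymmetric, may rotate the gauge coordinates, and may come with a shift. We write $I$ for the invariant sublattice and $N$ for its orthogonal complement in $\Lambda$. The projection of $\Lambda$ to the span of $N$ is the dual lattice $N^*$.

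We use two conditions.

* **(H)** All eigenvalues of $\Theta$ on $N$ are primitive $K$-th roots of unity.
* **(M)** One of these eigenvalues occurs among both left- and right-movers.

Condition (H) is automatic for prime $K$, and it holds for every symmetric $\mathbb T^d/\mathbb Z_K$ with isolated singularities. Condition (M) says that a Narain modulus survives in the twisted directions. It holds for all symmetric orbifolds.

The fixed point classes of $\Theta$ form the finite group [11,9]
$$
V=N/(1-\Theta)\Lambda=N/(1-\Theta)N^*,\qquad \omega(\lambda,\mu)=\big((1-\Theta)^{-1}\lambda,\mu\big)\bmod \mathbb Z .\tag{1}
$$
The pairing $\omega$ is alternating, because $(1-\Theta)^{-1}$ and its adjoint add up to $1$ and $N$ is even. Its radical on $N$ is $(1-\Theta)N^*$, so it is nondegenerate on $V$.

Assume (H). If $K$ is not a prime power, then $1-\Theta$ is invertible on $N$ and $V=0$. We therefore take $K=p^\nu$ with $p$ prime. Then $V$ is a vector space over $\mathbb F_p$ with symplectic form $\langle\,,\rangle=p\,\omega$. We denote its dimension by $2m$ and assume $m\ge1$.

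Our input from string theory is the standard construction of the twisted sector [11,12]. States with fixed oscillator content and fixed momentum along $I$, including gauge charges, form a *multiplet* $\mathcal H$ of dimension $D=p^m$. The zero modes $U_\lambda$ of the vertex operators with $\lambda\in N$ act irreducibly on $\mathcal H$. They are scalars for $\lambda\in(1-\Theta)\Lambda$ and satisfy
$$
U_\lambda U_\mu\propto U_{\lambda+\mu},\qquad U_\lambda U_\mu=e^{2\pi i\,\omega(\lambda,\mu)}\,U_\mu U_\lambda .\tag{2}
$$
Thus $U_\mu$ implements the fractional translation by $(1-\Theta)^{-1}\mu$. These translations give the traditional flavor symmetry.

We work modulo overall phases, that is, in $\mathrm{PU}(\mathcal H)$. Scalar automorphy factors then drop out, and the translations form the group $V$. Its normalizer in $\mathrm{PU}(\mathcal H)$ is the Clifford group [13],
$$
1\longrightarrow V\longrightarrow \mathrm{Cl}(V)\longrightarrow \mathrm{Sp}(2m,p)\longrightarrow 1 .\tag{3}
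$$

For $K=2$ there can be one more invariant. Set $Q(\lambda)=(\lambda,\lambda)/2$. For $\lambda\in N$ and $x\in N^*$,
$$
Q(\lambda+2x)\equiv Q(\lambda)+2(x,x)\pmod 2 .\tag{4}
$$
Following ref. [14], put $\delta=0$ if $(x,x)\in\mathbb Z$ for all $x\in N^*$, and $\delta=1$ otherwise. If $\delta=0$, then $Q$ induces a quadratic form $q$ on $V$. We denote its full isometry group by $\mathrm O^\pm(2m,2)$, where the sign is the type of $q$. If $\delta=1$, every class of $V$ has representatives with $Q$ of either parity.

## 3 Flavor from dualities

### 3.1 The eclectic flavor group

The modular transformations that preserve the twist and all charges form the group
$$
\Gamma=\{\gamma\in \mathrm O(\Lambda)\;:\;\gamma\Theta=\Theta\gamma,\ \ \gamma|_I=1\}.\tag{5}
$$
Equivalently, $\Gamma$ consists of the isometries of $N$ that commute with $\Theta$ and act trivially on $N^*/N$ [14]. Let $\bar\Gamma\subset\mathrm{Sp}(2m,p)$ be its image on $V$.

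Each $\gamma\in\Gamma$ lifts to the untwisted zero modes as $e_\lambda\mapsto\varphi(\lambda)e_{\gamma\lambda}$, with phases $\varphi$ that are unique up to a character of $\Lambda$. On $I$ these phases form a character, so we may set them to 1 there. The commutator of the lift with the lifted twist is then a character of $\Lambda/I\cong N^*$. Since $1-\Theta$ is injective on $N^*$, every such character has the form $\chi\circ(1-\Theta)$. A further change of $\varphi$ therefore removes the commutator.

The resulting lift maps the twisted sector to itself and preserves the momenta along $I$. It acts on $\mathcal H$ by a matrix $\rho$ with
$$
\rho\,U_\lambda\,\rho^{-1}=\varphi(\lambda)\,U_{\gamma\lambda}.\tag{6}
$$
The remaining freedom in $\varphi$ consists of the fractional translations. Hence the *eclectic flavor group of the multiplet*, $G_{\rm ecl}\subset\mathrm{PU}(\mathcal H)$, is the full preimage of $\bar\Gamma$ in eq. (3). It remains to find $\bar\Gamma$, and this is our main result.

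> *Under conditions (H) and (M),*
> $$
> G_{\rm ecl}=V.\bar\Gamma,\qquad \bar\Gamma=\begin{cases}\mathrm O^\pm(2m,2)&\text{if }K=2\text{ and }\delta=0,\\[2pt] \mathrm{Sp}(2m,p)&\text{otherwise.}\end{cases}\tag{7}
> $$

Here $V.\bar\Gamma$ denotes an extension with normal subgroup $V$. The group $\bar\Gamma$ cannot be larger, because dualities preserve $\omega$, and also $q$ when it is defined. For the same reason, dualities that commute with $\Theta$ and preserve the multiplet, but act nontrivially on $I$, add nothing. Appendix A constructs enough dualities to reach this bound.

Eq. (7) applies equally to the sectors $\Theta^k$ with $k$ prime to $K$. For prime $K$ these are all the twisted sectors.

For odd $p$, the phases can be chosen so that the matrices form the Weil representation of $p^{1+2m}\rtimes\mathrm{Sp}(2m,p)$ [15]. For $\mathbb T^d/\mathbb Z_2$ they can be chosen real, and one obtains the real Clifford group $2^{1+2d}_+.\mathrm O^+(2d,2)$ [13]. At $d=2$ its order is $32\cdot72=2304$, in agreement with ref. [3]. At $d=4$ it is $178\,362\,777\,600$.

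Table 1 lists examples. An entry "with $L$" means that the twist also acts as $-1$ on a root lattice $L\subset E_8$. The Wilson lines along $L$ are then continuous, and $N=\mathrm{II}_{2,2}\oplus L$, where $\mathrm{II}_{d,d}$ is the even self-dual lattice of signature $(d,d)$.

| orbifold | $D$ | $\bar\Gamma$ | $\Gamma$ acts on $\mathcal H$ (section 4) |
|---|---|---|---|
| $\mathbb T^2/\mathbb Z_2$ | 4 | $\mathrm O^+(4,2)$ | yes |
| $\mathbb T^d/\mathbb Z_2$, $d\ge3$ | $2^d$ | $\mathrm O^+(2d,2)$ | no |
| $\mathbb T^2/\mathbb Z_2$ with $A_1$ | 4 | $\mathrm{Sp}(4,2)$ | no |
| $\mathbb T^2/\mathbb Z_2$ with $D_4$ | 8 | $\mathrm O^-(6,2)$ | no |
| $\mathbb T^2/\mathbb Z_2$ with $E_7$ | 32 | $\mathrm{Sp}(10,2)$ | no |
| $\mathbb T^2/\mathbb Z_2$ with $E_8$ | 64 | $\mathrm O^+(12,2)$ | no |
| $\mathbb T^{2n}/\mathbb Z_3$ | $3^n$ | $\mathrm{Sp}(2n,3)$ | yes |
| $\mathbb T^{2n}/\mathbb Z_4$ | $2^n$ | $\mathrm{Sp}(2n,2)$ | only for $n=1$ |
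| $\mathbb T^6/\mathbb Z_7$ | 7 | $\mathrm{SL}(2,7)$ | yes |

*Table 1: Multiplets of the first twisted sector.*

### 3.2 $\mathbb Z_3$ orbifolds with three twisted families

For $D=3$ the Clifford group is $\mathbb Z_3^2\rtimes T'$ with $T'=\mathrm{SL}(2,3)$. This is $\Omega(1)$ modulo its center. The question of ref. [9] has the following answer.

> *Let a $\mathbb Z_3$ Narain orbifold with at most six compact dimensions twist the right-movers nontrivially, as chirality requires. If $D=3$, its eclectic group on each twisted triplet is $\Omega(1)$, up to overall phases.*

If the left-movers are also twisted, then (M) holds and eq. (7) applies. Otherwise $N$ is definite of rank $2k\le6$, and $|V|=9$ gives $|N^*/N|=3^{k-2}$. There is no definite even self-dual lattice of rank 4. So $N$ has rank 6 and determinant 3, and it is $E_6$ up to sign [16].

A root $r$ of $N$ and its image $\Theta r$ span a lattice $A_2$. Let $g_r$ act as $\Theta$ on this plane and trivially on its complement. It is a product of two reflections and commutes with $\Theta$, so $g_r\in\Gamma$. Since $E_6$ is indecomposable, its projection to the plane is $A_2^*$. Hence
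$$
(g_r-1)N=(\Theta-1)A_2^*=A_2 .\tag{8}
$$
On $V$, the image of $g_r-1$ is therefore spanned by the class of $r$. The roots generate $N$, so two of them have independent classes. The corresponding $g_r$ act as transvections in two different directions, and these generate $\mathrm{SL}(2,3)$. This proves the claim.

Some hypothesis on the twist is necessary. Take the purely left-moving lattice $N$ obtained from $A_2^6$ by adding the glue vector $[111111]$, with $\Theta$ a Weyl rotation in each factor. It embeds primitively in the Narain lattice of signature $(22,6)$ [14] and has $|V|=3^6/3^4=9$. Its only roots are those of $A_2^6$, so the $g_r$ generate a normal 3-subgroup of $\Gamma$. This subgroup acts nontrivially on $V$: eq. (8) still holds, and $(1-\Theta)^{-1}r$ pairs non-integrally with the glue vector. But $T'$ has no nontrivial normal 3-subgroup, so $\bar\Gamma\ne T'$. In particular, (M) cannot be dropped from eq. (7).

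## 4 When is there a finite modular group?

In the two-dimensional building blocks, one assigns a matrix to each modular transformation in such a way that the modular relations hold. We say that $\Gamma$ *acts on the multiplet* if the solutions $\rho$ of eq. (6) can be chosen to form a homomorphism $\Gamma\to\mathrm{PU}(\mathcal H)$. This is a weak requirement, since it allows arbitrary phases. Even so, it often fails.

> *Under conditions (H) and (M), the following are equivalent:*
>
> *(a) $\Gamma$ acts on the multiplet;*
>
> *(b) $G_{\rm ecl}$ splits as $V\rtimes\bar\Gamma$;*
>
> *(c) $p$ is odd, or $D=2$, or $K=2$ with $\delta=0$ and $D=4$.*

Given eq. (7), the equivalence of (b) and (c) is known finite group theory [13,17]. The new point is that the infinite group $\Gamma$ does not evade the obstruction. That lattice dualities may act on strings only through an extension was stressed by Harvey and Moore [18].

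Clearly (b) implies (a). We prove the other two implications in turn.

### 4.1 Constructing the splitting

For odd $p$, let $c\in\mathrm{Cl}(V)$ cover $-1$. Conjugation by $v\in V$ multiplies $c$ by $2v$, so $V$ permutes the elements covering $-1$ simply transitively. The centralizer of $c$ is therefore a complement to $V$.

For $D=2$ we have $\mathrm{Cl}(V)=S_4=V\rtimes S_3$.

For $D=4$ we use $\mathrm{PU}(4)=\mathrm{SO}(6)/\{\pm1\}$. The group $V$ becomes the group of diagonal sign matrices, labelled by even subsets $A\subset\{1,\dots,6\}$ modulo complements. The signed permutation matrices of determinant 1 normalize it. Modulo $\pm1$ there are $16\cdot720$ of them, so they make up $\mathrm{Cl}(V)$, and $\mathrm{Sp}(4,2)=S_6$.

The sixteen quadratic forms refining $\langle\,,\rangle$ are $q(A)=|A|/2+|A\cap B|$, with $B$ an odd subset modulo complements. Their stabilizers are $\mathrm O^-(4,2)=S_5$ and $\mathrm O^+(4,2)=(S_3\times S_3)\rtimes\mathbb Z_2$. Write $\Pi_\sigma$ for a permutation matrix. A complement for the first group is given by the matrices $\Pi_\sigma\oplus\operatorname{sgn}\sigma$. A complement for the second is generated by
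$$
(\operatorname{sgn}\sigma)\Pi_\sigma\oplus(\operatorname{sgn}\tau)\Pi_\tau\quad(\sigma,\tau\in S_3)\qquad\text{and}\qquad\begin{pmatrix}0&-1_3\\ 1_3&0\end{pmatrix}.\tag{9}
$$
Thus (c) implies (b).

### 4.2 The obstruction

Suppose (c) fails, so that $p=2$. Call a class $\alpha\in V$ *admissible* if $\alpha\neq0$ and, when $K=2$ and $\delta=0$, also $q(\alpha)=1$. Put $t_\alpha(v)=v+\langle v,\alpha\rangle\alpha$.

Fix an admissible $\alpha$, and let $\mathcal B$ be the set of admissible $\beta\ne\alpha$ with $\langle\alpha,\beta\rangle=0$. Appendix A.3 provides involutions $s_\alpha$ and $s_\beta$ in $\Gamma$, for all $\beta\in\mathcal B$, that induce $t_\alpha$ and $t_\beta$ and satisfy $s_\alpha s_\beta=s_\beta s_\alpha$.

The class $\alpha$ is a sum of elements of $\mathcal B$. In the symplectic case $m\ge2$, so $\mathcal B$ is nonempty and $\alpha=\beta+(\beta+\alpha)$. In the orthogonal case $m\geq3$, and $\alpha^\perp=\mathbb F_2\alpha\oplus W$ with $\dim W\ge4$. Choose independent orthogonal $w_1,w_2\in W$ and set $w_3=w_1+w_2$. The three classes $w_j+(1+q(w_j))\alpha$ lie in $\mathcal B$ and add up to $\alpha$.

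Now represent each $v\in V$ by a Hermitian matrix $P_v$ with $P_v^2=1$. The matrix $R_v=(1+iP_v)/\sqrt2$ induces $t_v$ and satisfies $R_v^2=iP_v$. If $\Gamma$ acts on the multiplet, then
$$
\rho(s_\alpha)\propto R_\alpha P_x,\qquad\rho(s_\beta)\propto R_\beta P_{y}\tag{10}
$$
for some $x,y\in V$, with $y$ depending on $\beta$.

If $\langle x,\alpha\rangle=0$, then $\rho(s_\alpha)^2\propto P_\alpha$ is not a scalar. So $\langle x,\alpha\rangle=1$. On the other hand, $R_\alpha$ and $R_\beta$ commute, and
$$
\rho(s_\alpha)\rho(s_\beta)\propto R_\alpha R_\beta P_{t_\beta x+y},\qquad \rho(s_\beta)\rho(s_\alpha)\propto R_\alpha R_\beta P_{t_\alpha y+x}.\tag{11}
$$
These agree only if $\langle x,\beta\rangle\beta=\langle y,\alpha\rangle\alpha$. As $\alpha$ and $\beta$ are independent, $\langle x,\beta\rangle=0$ for every $\beta\in\mathcal B$. Summing gives $\langle x,\alpha\rangle=0$, a contradiction. Thus (a) implies (c).

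It follows that, whenever (c) fails, *any choice of matrices for a set of modular generators generates the whole eclectic group*. Indeed, the generated group meets $V$ in a $\bar\Gamma$-invariant subspace, which is nonzero because the extension does not split. Since $\bar\Gamma$ acts irreducibly on $V$, this subspace is all of $V$.

### 4.3 The $\mathbb T^2/\mathbb Z_2$ orbifold with one Wilson line

For $N=\mathrm{II}_{2,2}\oplus A_1$ the obstruction can be seen by hand. Take a basis $e,f,e',f',r$ whose only nonzero products are $(e,f)=(e',f')=1$ and $(r,r)=2$. The vectors
$$
a=e+f,\qquad b_1=e'+r,\qquad b_2=e-f+e'+2f'\tag{12}
$$
have norm 2. They satisfy $(a,b_j)=0$ and $b_1+b_2-a\in2N^*$. Their reflections therefore give the contradiction of section 4.2. The reflection in $a$ is the mirror transformation $T\leftrightarrow U$.

Multiplied by $-1$, which is trivial on $V$, these reflections lie in $\mathrm{SO}^+(N)\cong\mathrm{Sp}(4,\mathbb Z)/\{\pm1\}$ [19]. This group maps onto $\mathrm{Sp}(4,2)$, because every nonzero class contains a vector of norm $+2$ (appendix A.1). In an action of $\mathrm{Sp}(4,\mathbb Z)$, the center would map to an invariant vector of $V$, hence to zero. So neither $\mathrm{Sp}(4,\mathbb Z)$ nor its quotient $S_6$ acts on the quartet compatibly with eq. (6).

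What does act is the non-split extension $\mathbb Z_2^4.S_6$ of order 11520. An index-two subgroup of $\mathrm{Sp}(4,\mathbb Z)$ acts through $A_6$, by the even permutation matrices of section 4.1. This corrects the expectation of ref. [10] for a quartet of given charges. It does not exclude an $S_6$ that exchanges multiplets with different charges.

## 5 Local flavor unification on $\mathbb T^d/\mathbb Z_2$

We now take $\Lambda=N=\mathrm{II}_{d,d}$, with all $d^2$ moduli. At a point of moduli space, the unbroken dualities form a finite group $H\subset\mathrm O(d,d,\mathbb Z)$. As in ref. [3], we include the $\mathcal{CP}$-like elements, and the unified flavor group is generated by $2_+^{1+2d}$ and the matrices of $H$.

The twist $-1\in H$ contributes nothing new. The unified flavor group therefore has at most $2^{2d}|H|$ elements, with equality if $H/\{\pm1\}$ acts faithfully on $V=\Lambda/2\Lambda$.

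For a simply laced root lattice $R$ of rank $d$, the point of enhanced symmetry $R$ is given by
$$
\Lambda=\{(\lambda_L,\lambda_R)\in R^*\oplus R^*\;:\;\lambda_L-\lambda_R\in R\}.\tag{13}
$$

> *For $d\le6$, the largest unified flavor group has the order given in table 2. Up to duality, it occurs only at the point (13) with the indicated $R$.*

| $d$ | $R$ | order of $H$ | order of the unified flavor group |
|---|---|---|---|
| 1 | $A_1$ | 4 | 16 |
| 2 | $A_2$ | 72 | 1152 |
| 3 | $A_3$ | 1152 | 73 728 |
| 4 | $D_4$ | 221 184 | 56 623 104 |
| 5 | $D_5$ | 7 372 800 | 7 549 747 200 |
| 6 | $E_6$ | 5 374 771 200 | 22 015 062 835 200 |

*Table 2: Maximal flavor unification. The row $d=2$ is the tetrahedron of ref. [3].*

At the point (13), $H$ consists of the pairs of automorphisms of $R$ that agree on $R^*/R$. Its order is $|W(R)|\,|\mathrm{Aut}(R)|$, where $W(R)$ is the Weyl group. Appendix B shows that every other point, rational or not, has a smaller stabilizer.

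It remains to check faithfulness. An integer matrix $\gamma\equiv1 \pmod 2$ of finite order satisfies $\gamma^2=1$, by Minkowski's lemma. For such a $\gamma\in H$, the maps $(1\pm\gamma)/2$ are integral orthogonal projectors. Since $R$ is indecomposable, $\gamma$ acts as a sign on each chiral copy of $R$. Opposite signs would make $R$ an orthogonal summand of $\Lambda$, hence self-dual, which it is not. So $\gamma=\pm1$.

## 6 Conclusions and Outlook

For a Narain orbifold of prime order with a modulus in the twisted directions, the eclectic group of a twisted multiplet is fixed by very little data. One needs the degeneracy $D$ and, for $\mathbb Z_2$, the invariant $\delta$ and the type of $q$. The groups of $\mathbb T^2/\mathbb Z_2$ and $\mathbb T^2/\mathbb Z_3$ are small members of the resulting families.

The separate finite modular group of $\mathbb T^2/\mathbb Z_2$ turns out to be an exception. It is lost when one adds a dimension or a continuous Wilson line. A model based on such an orbifold cannot use the full modular symmetry without the traditional one.

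Three matters lie outside these results. We have not determined overall phases, which carry the $R$-charges [4], or the correlations between different multiplets. We have not added $\mathcal{CP}$ to eq. (7). For composite $K$, we have not treated twists that violate (H), or the sectors $\Theta^k$ with $k$ not prime to $K$.

## A Constructing the dualities

We first construct the required transformations $p$-adically and then approximate them by integral ones. This strategy is standard in lattice theory, see e.g. ref. [14]. We use three classical facts.

1. **Generation** [20]. The maps $t_\alpha(v)=v+\langle v,\alpha\rangle\alpha$ generate $\mathrm{Sp}(2m,p)$. Those with $q(\alpha)=1$ generate $\mathrm O^\pm(2m,2)$, except in the case $\mathrm O^+(4,2)$.
2. **Representation of integers** [21, ch. 9, theorem 1.5]. Suppose a nondegenerate indefinite integral quadratic form of rank at least 4 represents a nonzero integer over every $\mathbb Z_\ell$. Then it does so over $\mathbb Z$, by a vector arbitrarily close to given solutions at finitely many primes.
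3. **Strong approximation** [22, theorem 7.12]. The rational points are dense in the finite adelic points of the spin group of an indefinite rational quadratic form of rank at least 3. The same holds for the special unitary group of a Hermitian form of rank at least 2 that is indefinite at some real place.

### A.1 Twists of order two

Here $N$ is indefinite by (M), and its determinant is a power of 2 up to sign. A *root* is a vector $a\in N$ with $Q(a)=\pm1$. The reflection $\lambda\mapsto\lambda-Q(a)(\lambda,a)a$ lies in $\Gamma$ and induces $t_\alpha$, where $\alpha$ is the class of $a$.

We need the following statement.

$(*)$ *Let $M$ be an indefinite even lattice of rank at least 4, self-dual at all odd primes. Let $x,w\in M$ have $Q(x)$ and $(x,w)$ odd. Then for either sign $\epsilon$, the coset $x+2M$ contains a vector with $Q=\epsilon$.*

Indeed, the equation $Q(x+2zw)=\epsilon$ reads
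$$
\tfrac12\big(Q(x)-\epsilon\big)+z\,(x,w)+2z^2Q(w)=0 ,\tag{14}
$$
and it has a solution $z\in\mathbb Z_2$ by Hensel's lemma. (In this appendix $\mathbb Z_\ell$ denotes the $\ell$-adic integers.) At an odd prime, a self-dual form of rank at least 2 represents every unit. Fact 2 now gives $(*)$.

Let $\operatorname{rank}N\ge4$. By eq. (4), every admissible class has a representative $x$ with $Q(x)$ odd, and a suitable $w$ exists by nondegeneracy. So every admissible class contains roots of both signs. By fact 1 this proves eq. (7), except for $\mathrm O^+(4,2)$.

In that case, lift a basis of $V$ to $N$. Over $\mathbb Z_2$ it spans an even self-dual orthogonal summand of rank 4. Such a lattice is determined by its quadratic form modulo 2, so it is the lattice of $2\times2$ matrices with $Q=\det$.

The group $\mathrm{SL}(2,\mathbb Z_2)\times\mathrm{SL}(2,\mathbb Z_2)$ acts on this summand through the spin group, and it acts trivially on $N^*/N$. By fact 3, its reduction $S_3\times S_3$ lies in $\bar\Gamma$. This is the index-two subgroup of $\mathrm O^+(4,2)$ on which $\operatorname{rank}(g-1)$ is even. Together with one $t_\alpha$ it generates the whole group.

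If $\operatorname{rank}N\le3$, then $m=1$, and $N$ is $\mathrm{II}_{1,1}$ or $\mathrm{II}_{1,1}\oplus\mathbb Zr$ with $(r,r)=\pm2$ [14, theorem 3.6.2]. Let $e,f$ be the standard basis of $\mathrm{II}_{1,1}$. In the first case the root $e+f$ gives $\mathrm O^+(2,2)$. In the second, the roots $e+r$ and $f+r$ give $\mathrm{Sp}(2,2)$.

### A.2 Twists of order $K=p^\nu>2$

Let $\zeta=e^{2\pi i/K}$, $F=\mathbb Q(\zeta)$ and $\mathcal O=\mathbb Z[\zeta]$. Let $F_0$ be the real subfield, with integers $\mathcal O_0=\mathbb Z[\zeta+\zeta^{-1}]$. Set $\varpi=1-\zeta$ and $\eta=\zeta-\zeta^{-1}$, so that $\mathcal O/\varpi=\mathbb F_p$ and $\bar\varpi-\varpi=\eta$.

By (H), $N$ is an $\mathcal O$-module on which $\zeta$ acts as $\Theta$. There is a unique Hermitian form $h$, linear in its first argument, with $(x,y)=\mathrm{Tr}_{F/\mathbb Q}\,h(x,y)$. Condition (M) says that $h$ is indefinite at some real place of $F_0$. In particular its rank is at least 2.

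The different of $F_0$ has a generator $\kappa$, and that of $F$ is generated by $\eta\kappa$. Define the skew-Hermitian form $\psi=\eta\kappa h$. It satisfies
$$
N^*=\{x:\psi(x,N)\subset\mathcal O\},\qquad \psi(x,x)\in\eta\,\mathcal O_0\quad\text{for }x\in N.\tag{15}
$$
The first property follows from the definition of the different. For the second, note that $\mathcal O_0$ is spanned by $1$ and the elements $\zeta^j+\zeta^{-j}$. Their products with $h(x,x)$ have traces $Q(x)$ and $(\Theta^jx,x)$ from $F_0$ to $\mathbb Q$. These are integers, so $\kappa h(x,x)\in\mathcal O_0$.

Moreover, $\omega(x,y)=\mathrm{Tr}_{F/\mathbb Q}\big(\psi(x,y)/(\varpi\eta\kappa)\big)$ modulo $\mathbb Z$. Hence $\psi$ modulo $\varpi$ is a fixed nonzero multiple of $\langle\,,\rangle$.

Let $x$ represent a nonzero class $\alpha$, and choose $w\in N\otimes\mathbb Z_p$ with $\psi(x,w)=1$. For $z\in\mathcal O_0\otimes\mathbb Z_p$, the vector $x_z=x+z\varpi w$ lies in the same class and satisfies
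$$
\frac{\psi(x_z,x_z)}{\eta}=\frac{\psi(x,x)}\eta+z+z^2\,\varpi\bar\varpi\,\frac{\psi(w,w)}\eta .\tag{16}
$$
The quadratic coefficient lies in the maximal ideal. By Hensel's lemma, the left side takes every value in $\mathcal O_0\otimes\mathbb Z_p$.

Choose the value zero. Then $y\mapsto y+\psi(y,x_z)\,x_z$ is a unipotent isometry of $N\otimes\mathbb Z_p$. It is trivial on $N^*/N$ by eq. (15), and it induces a nontrivial power of $t_\alpha$.

By fact 3, it is approximated by an element of $\mathrm{SU}(h)$ that preserves $N$. Since $N^*/N$ and $V$ are $p$-groups, a close enough approximation lies in $\Gamma$ and has the same action on $V$. Fact 1 completes the proof of eq. (7).

### A.3 Commuting reflections

Assume that condition (c) of section 4 fails. We find a root $a$ in the class $\alpha$, and roots orthogonal to $a$ in all classes $\beta\in\mathcal B$. Their reflections are the involutions used in section 4.2.

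**The case $K=2$.** Here $\operatorname{rank}N\ge5$, because either $m\ge3$, or $m=2$ and $N\neq N^*$. Choose the root $a$ with a sign that occurs at least twice in the signature. Then $M=N\cap a^\perp$ is a lattice as in $(*)$.

The ideal $(N,a)$ contains 2 and an odd number, so there is $a'\in N$ with $(a',a)=1$. For $y$ with class in $\alpha^\perp$, the vector $y-(y,a)a'$ lies in $M$ and is congruent to $y$ modulo $2N$. Hence $\beta$ has a representative $x\in M$ with $Q(x)$ odd. Since $\beta\notin\{0,\alpha\}$, some class in $\alpha^\perp$ pairs nontrivially with $\beta$, and this class gives $w\in M$. Now $(*)$ provides the root.

**The case $K=2^\nu\ge4$.** Here $N$ has rank at least $2m\ge4$ over $\mathcal O$. By Weber's theorem, $\mathcal O_0$ has units with arbitrary signs at the real places [23]. Choose a unit $u$ whose sign at each place occurs at least twice in the signature of the Hermitian form $\psi/i$.

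We now call $a\in N$ a root if $\psi(a,a)=2iu$. The reflection $y\mapsto y-(iu)^{-1}\psi(y,a)\,a$ is an involution. It lies in $\Gamma$ by eq. (15) and induces $t_\alpha$.

To find roots, take first $M=N$ and then $M=N\cap a^\perp$. In the second case $\psi(N,a)=\mathcal O$, so the projection argument above shows that $M$ maps onto $\alpha^\perp$. In both cases the equation $\psi(y,y)=2iu$ is solvable locally:

* At the real places, this follows from the choice of $u$.
* At odd places, $M$ is self-dual and $F/F_0$ is unramified, so $\psi/i$ represents all units.
* At 2, eq. (16) gives a solution in the prescribed class, because $2i=\zeta^{K/4}-\zeta^{-K/4}\in\eta\mathcal O_0$.

The Hasse–Minkowski theorem gives a solution $y_0\in M\otimes\mathbb Q$. At each finite place, the special unitary group of $M$ acts transitively on the solutions. This follows from Witt's theorem, after adjusting the determinant on $y_0^\perp$.

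The adelic elements that move $y_0$ into $M$ at all finite places, and into the prescribed class at 2, thus form a nonempty open set. By the choice of $u$, $M$ is indefinite at some real place. Fact 3 therefore gives a rational element $g$ in this set, and $gy_0$ is the required root.

## B Finite subgroups of $\mathrm O(d,d,\mathbb Z)$

Let $w_n$ be the largest order of a simply laced Weyl group of rank at most $n$. Let $g_n$ be the largest order of a finite subgroup of $\mathrm{GL}(n,\mathbb Q)$ [24]:

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $w_n$ | 1 | 2 | 6 | 24 | 192 | 1920 | 51840 |
| $g_n$ | 1 | 2 | 12 | 48 | 1152 | 3840 | 103680 |

The stabilizers in table 2 have order $w_dg_d$. We show that every stabilizer $H$ satisfies $|H|\le w_dg_d$, and we determine when equality holds.

### B.1 Decomposing the lattice

Write $\Lambda\otimes\mathbb Q=X\oplus Y$. Here $X$ is the sum of the irreducible rational constituents of $H$ that stay irreducible over $\mathbb R$, and $Y$ is the sum of the others. The two are orthogonal, as they share no constituent.

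On an irreducible $X_1\subset X$ the Narain form is definite or zero. If it is zero, write the form as $(x,y)=[Sx,y]$ with an invariant, rational, positive form $[\,,]$. On $(1+zS)X_1$ the Narain form is $2z[Sx,Sy]+O(z^2)$, which is definite for small rational $z\neq0$. By induction, $X$ is an orthogonal sum of invariant subspaces $X_+$ and $X_-$ that are positive and negative definite. Their dimensions satisfy $n_\pm\le d$.

Let $L=\Lambda\cap X_+$, and let $H_0\subset H$ be the subgroup that fixes $X_-\oplus Y$ pointwise. It acts faithfully on $L$ and, as $\Lambda$ is self-dual, trivially on $L^*/L$.

We claim that $H_0$ lies in the Weyl group of the roots of $L$. Embed $L$ primitively in a positive even self-dual lattice of rank 16 [14, corollary 1.12.3], and extend $H_0$ by the identity on the complement. That lattice is $E_8^2$ or $D_{16}^+$. Its only automorphisms outside the Weyl group exchange the two $E_8$ factors, and these have $\operatorname{rank}(g-1)\ge8>n_+$. So $H_0$ lies in the Weyl group. The pointwise stabilizer of a subspace in a Weyl group is generated by the reflections it contains [25], which proves the claim.

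With $H_Y$ the image of $H$ on $Y$, it follows that
$$
|H|\le w_{n_+}\,g_{n_-}\,|H_Y| .\tag{17}
$$

### B.2 Excluding $Y\neq0$

An irreducible rational constituent of $Y$ splits over $\mathbb R$ into $c\ge2$ irreducible pieces. These are Galois conjugate, so they have the same kernel and the same dimension $k\geq2$. Their character field $E$ is real, of degree at most $c$, and $ck\le12$. We bound the order of the image of $H$ on such a constituent.

For $k=2$ the image is cyclic or dihedral. Its rotation subgroup has order at most 12 if $ck=4$, and at most 42 in general, because the Euler function of that order is at most $ck$. For $k=3$ the image is an irreducible subgroup of $\mathrm O(3)$ and has order at most 120.

For $k\ge4$ we use Schur's bound [26]. For a finite subgroup of $\mathrm{GL}(k,\mathbb C)$ with traces in a real number field $E$, the exponent of a prime $\ell$ in its order is at most
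$$
\mu\Big\lfloor\frac k\tau\Big\rfloor+\sum_{j\ge1}\Big\lfloor\frac k{\ell^j\tau}\Big\rfloor\quad(\ell\text{ odd}),\qquad k+(\mu-1)\Big\lfloor\frac k2\Big\rfloor+\sum_{j\ge2}\Big\lfloor\frac k{2^j}\Big\rfloor\quad(\ell=2).\tag{18}
$$
Here $\tau=[E(e^{2\pi i/\ell}):E]$, and $\ell^\mu$ counts the roots of unity of $\ell$-power order in $E(e^{2\pi i/\ell})$, or in $E(i)$ if $\ell=2$.

For $E=\mathbb Q$ and $k=4,5,6$ this gives $5760$, $11520$ and $2903040$. A quadratic or cubic field changes these values only if it lies in a cyclotomic field of prime-power conductor:

* $\mathbb Q(\sqrt2)$ multiplies them by $4,4,8$.
* $\mathbb Q(\sqrt5)$ multiplies them by $5,5,25$.
* $\mathbb Q(\sqrt{13})$ multiplies them by $1,1,13$.
* A cubic field requires $k=4$. It gives a factor $9$, $49$ or $13$, for conductor $9$, $7$ or $13$.

The remaining fields give no factor. Multiplying over the constituents of $Y$, we obtain the following possible dimensions and bounds:

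| $\dim Y$ | 4 | 6 | 8 | 9 | 10 | 12 |
|---|---|---|---|---|---|---|
| bound on the order of $H_Y$ | 24 | 120 | 28800 | 120 | 57600 | 72576000 |

Now $n_++n_-=2d-\dim Y$. If this is at most 6, then $w_{n_+}g_{n_-}\le g_{n_++n_-}$. The only other value is 8, where $w_{n_+}g_{n_-}\le1152^2$. For $Y\ne0$ and $d=2,3,4,5,6$, eq. (17) therefore bounds $|H|$ by
$$
24,\qquad288,\qquad28800,\qquad2488320,\qquad72576000,\tag{19}
$$
respectively. Each bound is smaller than $w_dg_d$. For $d=1$, $Y$ is always zero.

### B.3 The maximum

If $Y=0$, then $n_\pm=d$, and eq. (17) gives $|H|\le w_dg_d$.

Equality requires $|H_0|=w_d$. The root system of $L$ is then the system $R$ of table 2, and $H_0=W(R)$. Since $\det R\le4$, a proper even overlattice of $R$ would be self-dual of rank at most 6, which is impossible. So $L=R$. The same argument applies to $\Lambda\cap X_-$.

The group $W(R)$ acts irreducibly on $X_+\otimes\mathbb R$ and trivially on $X_-$. Hence $X_+\otimes\mathbb R$ is the left-moving subspace at the point in question. Finally, $\Lambda$ is obtained by gluing the two copies of $R$ along an isometry of $R^*/R$. For the lattices of table 2, every such isometry comes from a diagram automorphism. So the point is dual to the point (13).
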